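# A short proof of the Nomura–Terwilliger criterion for dependency candidates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nomura and Terwilliger attached quadratic polynomials $\Phi_2,\dots,\Phi_{D-1}$ to a $Q$-polynomial distance-regular graph and determined, type by type, when they have a common root. We prove their theorem in full by hand. One identity, valid for every type, shows that the $\Phi_i$ lie in an explicit pencil with a factored member. This gives a criterion that does not refer to types, and polynomial interpolation turns it into their table. We compute no resultants and use no classification of graphs.

## 1. The theorem and what is new

Let $\Gamma$ be a distance-regular graph with vertex set $X$, diameter $D\ge3$, valency $k\ge 3$ and intersection numbers $a_i,b_i,c_i$. Let $E_0,\dots,E_D$ be a $Q$-polynomial ordering of its primitive idempotents, with eigenvalues $\theta_0=k,\theta_1,\dots,\theta_D$. Write
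$$E=E_1=|X|^{-1}\sum_i t_iA_i,$$
so that $t_i=\theta_i^*$ are the dual eigenvalues. We use the following standard facts [1, 2].

**(S1)** The $\theta_i$ are distinct, with $\theta_0$ the largest. The $t_i$ are distinct. There are real $\beta,\gamma,\gamma^*$ with
$$\theta_{i-1}-\beta\theta_i+\theta_{i+1}=\gamma,\qquad t_{i-1}-\beta t_i+t_{i+1}=\gamma^*\qquad(1\le i\le D-1).$$

**(S2)** $E\circ E=|X|^{-1}(t_0E_0+a_1^*E_1+c_2^*E_2)$, where $a_1^*\ge0$, $c_2^*>0$ and $b_1^*=t_0-1-a_1^*>0$. The entrywise product of two vectors of $E\mathbb R^X$ lies in $(E_0+E_1+E_2)\mathbb R^X$ [3].

We have $|t_i|<t_0$ for $1\le i\le D-1$. Indeed, $t_i/t_0\neq1$ is the cosine between columns $E\hat x,E\hat y$ with $\partial(x,y)=i$. If $E\hat x=-E\hat y$, inner products with the columns of the neighbours of $y$ give $t_{i-1}=-t_1=t_{i+1}$, which is impossible.

Throughout, put
$$\kappa=\theta_0-\theta_1,\qquad d=\theta_1-\theta_2,\qquad e=\kappa+d,\qquad a=d\,a_1^*,$$
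$$\delta=t_1-t_2,\qquad \varepsilon=t_0-t_2,\qquad S=t_0+t_1.$$
The numbers $\kappa,e,\varepsilon,S$ are positive, and $d,\delta$ are nonzero.

### The polynomials

For $2\le j\le D$ and $2\le i\le D-1$, set
$$\alpha_j=\frac{\delta(S-t_{j-1}-t_j)}{\varepsilon(t_{j-1}-t_j)},\qquad \beta_j=\frac{t_1-t_j}{t_{j-1}-t_j}-\alpha_j,\qquad Z_j=\alpha_j\lambda+a_1\beta_j,$$
$$H_i(x,y)=t_2-\frac{(t_1+x)(t_1+y)}{2(t_0+t_i)}-\frac{(t_1-x)(t_1-y)}{2(t_0-t_i)},\qquad g_i=\gamma^*\frac{t_i-t_1}{t_i+t_0},$$
$$\delta z_i^-=-\varepsilon-c_iH_i(t_{i-1},t_{i-1}),\qquad \delta z_{i+1}^+=\varepsilon+\delta a_1+b_iH_i(t_{i+1},t_{i+1}),$$
$$\Phi_i(\lambda)=(Z_i-z_i^-)(z_{i+1}^+-Z_{i+1})-b_ic_i\,g_i^2/\delta^2 .$$
This is [5, Definition 15.1], with the auxiliary projection coefficients of [5] substituted in. The idempotent $E$ is a *dependency candidate* (DC) if $\Phi_2,\dots,\Phi_{D-1}$ have a common complex root.

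### The types

The types come from Leonard's theorem [4, 1]. We use the parameters of [8, Section 20]. The first two terms of the split sequence $\varphi_i$ are
$$\varphi_1=k(t_1-t_0),\qquad \varphi_2=b_1(t_2-t_0)(t_2-t_1)/(t_1-t_0).$$

In the six *$q$-types*, $\beta=q+q^{-1}\ne\pm2$ and
$$\theta_i=\theta_0+h(1-q^i)(1-sq^{i+1})q^{-i},\qquad t_i=t_0+h^*(1-q^i)(1-s^*q^{i+1})q^{-i},$$
$$\varphi_i=hh^*q^{1-2i}(1-q^i)\prod_{j=1}^3(1-r_jq^i),\qquad r_3=q^{-D-1},\qquad r_1r_2r_3=ss^*.$$
They are distinguished by which of $s,s^*,r_1,r_2$ vanish, as shown in the table below. For $\{j,l,m\}=\{1,2,3\}$, put
$$F_j=s+s^*+r_j+r_lr_m-(q^{-1}+qr_j)(r_l+r_m).$$

There are four types with $\beta=2$. Here $r_3=-D-1$.

- *Racah:* $\theta_i=\theta_0+hi(i+1+s)$, $t_i=t_0+h^*i(i+1+s^*)$ and $\varphi_i=hh^*i\prod_j(i+r_j)$, where $r_1+r_2+r_3=s+s^*$.
- *Hahn:* $\theta_i=\theta_0+si$, $t_i=t_0+h^*i(i+1+s^*)$ and $\varphi_i=sh^*i(i+r)(i+r_3)$.
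- *Dual Hahn* and *Krawtchouk:* we need only that $t_i=t_0+s^*i$.

The *Bannai/Ito* type is the case $\beta=-2$.

**Theorem A** (Nomura and Terwilliger [5, Theorem 16.5]). *Let $D\ge4$. Then $E$ is DC exactly as indicated.*

| Type | Zero parameters | $E$ is DC iff one of these vanishes |
|---|---|---|
| $q$-Racah | none | $a_1^*$, $\ r_j^2-s$, $\ F_j\quad(j=1,2,3)$ |
| $q$-Hahn | $s,r_2$ | $a_1^*$, $\ F_1,F_2,F_3$ |
| dual $q$-Hahn | $s^*,r_2$ | $a_1^*$, $\ r_1^2-s$, $\ r_3^2-s$, $\ F_1,F_2,F_3$ |
| affine $q$-Krawtchouk | $s,s^*,r_2$ | $a_1^*$, $\ F_1,F_2,F_3$ |
| dual $q$-Krawtchouk | $s^*,r_1,r_2$ | $a_1^*$, $\ r_3^2-s$, $\ F_3=s+r_3$, $\ F_1=F_2=s-q^{-1}r_3$ |
| Racah | | $a_1^*$, $\ 2r_j-s$, $\ 2r_lr_m-2r_j-2-ss^*\quad(j=1,2,3)$ |
| Hahn | | $a_1^*$, $\ 2r-s^*$, $\ 2r_3-s^*$ |
| $q$-Krawtchouk | $s,r_1,r_2$ | always DC |
| dual Hahn, Krawtchouk, Bannai/Ito | | always DC |

In [5] the $F_j$ are written out in each row, and $r_1$ is called $r$ when $r_2=0$.

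### The previous proof

The only earlier proof I know is that of [5, Sections 15–16]. For each of the ten types with $\beta\ne-2$, it verifies that the coefficient matrix of the $\Phi_i$ has rank at most two, and it factors the resultant of $\Phi_i$ and $\Phi_j$. These calculations are not displayed, and the authors report using Maple for many of their calculations. For $\beta=-2$, the proof invokes Terwilliger's classification of the corresponding graphs [6].

### What is new

Make the invertible affine change of variable
$$\nu=\delta^2(\lambda-a_1)/\varepsilon+e-\varepsilon ,$$
and define three polynomials that do not depend on $i$:
$$L=S\nu+at_1,\qquad M=(\beta+2)\nu+2a-d\gamma^*,$$
$$P=\big((\beta+2)\nu-d\gamma^*\big)(\nu+a)+a^2-\kappa\gamma^*\nu .$$

**Theorem B.** *For every type and $2\le i\le D-1$,*
$$\Phi_i=\frac{(t_i-t_0)(t_i-t_1)}{\delta^2(t_i+t_0)(t_{i-1}-t_i)(t_{i+1}-t_i)}\,\Big(LM+(t_i-t_1)P\Big).\tag{1}$$
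*If $D\ge4$, then $E$ is DC if and only if $a_1^*UV=0$, where*
$$U=a(t_0^2-\beta t_0t_1+t_1^2)-\gamma^*S(dt_0-\kappa t_1),$$
$$V=(\beta-2)a^2+2(d-\kappa)\gamma^*a+\kappa d\gamma^{*2}.$$

Sections 2 and 3 prove (1), and the criterion for $\beta\neq-2$. Section 4 reads off the table for those types. Section 5 shows directly that $U=0$ when $\beta=-2$, which completes both theorems. No result of [5] is used.

## 2. Two sums and a recurrence

Define $t_{-1}$ by extending the recurrence in (S1), and put $c_0=0$. For $0\le i\le D-1$, abbreviate
$$t=t_i,\qquad t_\pm=t_{i\pm1},\qquad T=t+t_0,\qquad \Pi=(t-t_0)(t-t_1),$$
$$w_\pm=S-t-t_\pm,\qquad m_-=c_i(t_--t),\qquad m_+=b_i(t_+-t).$$
Note that $w_+=0$ at $i=0$ and $w_-=0$ at $i=1$.

**The sums.** Let $(\Delta f)_i=c_i(f_{i-1}-f_i)+b_i(f_{i+1}-f_i)$. Since $A_1E_j=\theta_jE_j$, the sequence of entries of $E_j$ is an eigenvector of $\Delta$ with eigenvalue $\theta_j-k$. By (S2), $t^2-t_0-a_1^*t$ is a multiple of this sequence for $j=2$. Hence
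$$\Delta t=-\kappa t,\qquad \Delta(t^2)=at-e(t^2-t_0).\tag{2}$$
It follows that
$$m_-w_-+m_+w_+=S\Delta t-\Delta(t^2)=et^2-(\kappa S+a)t-et_0 .$$
The left side vanishes at $i=0$, so $\kappa S+a=e(t_0-1)$. With the first equation of (2), this gives
$$kt_1=\theta_1t_0,\qquad a=dt_0-\kappa t_1-e,\tag{3}$$
$$m_-+m_+=-\kappa t,\qquad m_-w_-+m_+w_+=e(t-t_0)(t+1).\tag{4}$$
At $i=1$, the equations (4) yield
$$b_1\delta=t_0-t_1+\kappa t_1=(t_0-t_1)(1+\theta_1),\qquad \varepsilon(1+\theta_1)=e(1+t_1).\tag{5}$$
Put $\nu_0=e-\varepsilon$. From (3), (5) and $a_1=k-1-b_1$,
$$\nu_0=\theta_2t_1-\theta_1t_2=\delta\theta_1-dt_1,\qquad \delta a_1=\delta k-\varepsilon-\kappa t_1 .$$
Consequently
$$dt_1-\kappa t_2-\varepsilon-\delta a_1=-\nu_0,\qquad (\delta a_1-a)t_1=(\delta k-dt_0+\nu_0)t_1=\nu_0S.\tag{6}$$

**The recurrence.** We have $t_-+t_+=\beta t+\gamma^*$. Also $t^2-\gamma^*t-t_-t_+$ is independent of $i$, because its values at $i$ and $i+1$ both equal $t_i^2-\beta t_it_{i+1}+t_{i+1}^2-\gamma^*(t_i+t_{i+1})$. This gives the following rule.

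> $(*)$ A fixed polynomial of degree at most two in $t,t_-,t_+$, symmetric in $t_\pm$, equals a fixed polynomial of degree at most two in $t$. If it vanishes at $i=0$ and $i=1$, it equals $\Pi$ times the coefficient of $t^2$.

Apply $(*)$ to $w_-w_+$, and to
$$t_2(t_0^2-t^2)-t_0(t_1^2+t_-t_+)+tt_1(t_-+t_+),$$
which is $(t_0^2-t^2)H_i(t_-,t_+)$ for $i\geq 2$. Both vanish at $i=0,1$. Their coefficients of $t^2$ are $\beta+2$ and $-t_2-t_0+\beta t_1=-\gamma^*$. So for $2\le i\le D-1$,
$$w_-+w_+=2S-\gamma^*-(\beta+2)t,\qquad w_-w_+=(\beta+2)\Pi,\qquad H_i(t_-,t_+)=g_i.\tag{7}$$

## 3. The pencil

Fix $2\le i\le D-1$ and write $H=H_i$, $g=g_i$. The idea is to shift the two linear factors in $\Phi_i$ so that $b_i$ and $c_i$ enter only through the sums (4). The shift is suggested by Terwilliger's formula for the Norton product [9], though that formula is not needed.

**Step 1: the shift.** Put
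$$N_-=\delta(t_--t)(Z_i-z_i^-)+gm_+,\qquad N_+=\delta(t_+-t)(z_{i+1}^+-Z_{i+1})+gm_- .$$
The term in $b_ic_ig^2$ then cancels, leaving
$$\delta^2(t_--t)(t_+-t)\,\Phi_i=N_-N_+-g\,(m_-N_-+m_+N_+).\tag{8}$$
The definitions give, for both signs,
$$N_\pm=(\nu-\nu_0)w_\pm+\varepsilon(t_\pm-t)+\delta a_1(t_1-t)+m_-H(t_\pm,t_-)+m_+H(t_\pm,t_+).\tag{9}$$

**Step 2: evaluating $N_\pm$.** Since $t_1-t_\pm=w_\pm+t-t_0$, equations (3) and (4) give
$$\sum_\pm m_\pm(t_1-t_\pm)=(t-t_0)(dt+e),$$
$$\sum_\pm m_\pm(t_1+t_\pm)=-2\kappa t_1t-(t-t_0)(dt+e)=2at-T(dt-e).$$
By the definition of $H$, for every $x$,
$$m_-H(x,t_-)+m_+H(x,t_+)=(dt_1-\kappa t_2)t-ex-at(t_1+x)/T .$$
Insert this in (9) and use (6). Since $t_0t_1-tt_\pm=tw_\pm+\Pi$, we obtain
$$N_\pm=\nu w_\pm+at_1-\frac{at(t_1+t_\pm)}T=\eta\,w_\pm+\frac{a\Pi}T,\qquad\text{where }\ \eta=\nu+\frac{at}T .$$

**Step 3: evaluating (8).** By (7) and $2St+\Pi=T(t+t_1)$,
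$$\begin{aligned}\frac T\Pi N_-N_+&=(\beta+2)T\eta^2+a\eta\big(2S-\gamma^*-(\beta+2)t\big)+\frac{a^2\Pi}T\\ &=(\beta+2)\nu T\eta+2Sa\nu+a^2(t+t_1)-\gamma^*a\eta .\end{aligned}$$
By (4) and then (3),
$$\begin{aligned}\frac T\Pi\, g\,(m_-N_-+m_+N_+)&=\gamma^*\big(e(t+1)\eta-\kappa(t-t_1)(\eta-\nu)\big)\\ &=\gamma^*\big((dT-a)\eta+\kappa\nu(t-t_1)\big).\end{aligned}$$
The difference of these two expressions is
$$\big((\beta+2)\nu-d\gamma^*\big)(T\nu+at)+2Sa\nu+a^2(t+t_1)-\kappa\gamma^*\nu(t-t_1).$$
This is affine in $t$, with slope $P$ and with value $LM$ at $t=t_1$. This proves (1).

**The criterion.** Let $D\ge4$. The prefactor in (1) is nonzero, and $t_2\ne t_3$. So the common roots of the $\Phi_i$ are exactly the common roots of $LM$ and $P$.

At the root $\nu=-at_1/S$ of $L$ we have $\nu+a=at_0/S$, and hence $S^2P=aU$. Thus, for every $\beta$,
$$a_1^*U=0\ \Longrightarrow\ E\text{ is DC}.\tag{10}$$
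If $\beta\ne-2$, then $M$ has a single root. There $P=-a^2-(2a+\kappa\gamma^*)\nu$, so
$$-(\beta+2)P=(\beta+2)a^2+(2a+\kappa\gamma^*)(d\gamma^*-2a)=V .$$
Therefore, for $\beta\ne-2$, the idempotent $E$ is DC if and only if $a_1^*UV=0$.

## 4. Reading off the table

By (5), $\varphi_2=-e(1+t_1)$. So (3) gives
$$\kappa t_0=-\varphi_1,\qquad a=\varphi_2+dS.\tag{11}$$
In this section we use only (11) and the definitions of the types and of $U,V$. We may therefore divide the $\theta_i$ by one nonzero constant, the $t_i$ and $\gamma^*$ by another, and $a,\varphi_i$ by their product. This preserves (11) and multiplies $U,V$ by nonzero constants.

### 4.1. The six $q$-types together

Scale so that $h=h^*=1$. Put $\chi(z)=\prod_j(1-r_jz)$ and $\tau=t_0-1-s^*q$. Then
$$t_i=\tau+q^{-i}+s^*q^{i+1},\qquad \gamma^*=(2-\beta)\tau,\qquad 2-\beta=-(1-q)^2/q,$$
$$\kappa=\frac{(q-1)(1-sq^2)}{q},\qquad d=\frac{(q-1)(1-sq^4)}{q^2},\qquad e=\frac{(q^2-1)(1-sq^3)}{q^2},$$
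$$\varphi_1=q^{-1}(1-q)\chi(q),\qquad \varphi_2=q^{-3}(1-q^2)\chi(q^2).$$

**The factor $U$.** Put $u=\tau+1+q^{-1}$ and $v=\tau+s^*q(1+q)$. Then
$$u+v=S,\quad qu+v=(1+q)t_0,\quad t_0-qt_1=(1-q)v,\quad t_0-q^{-1}t_1=(1-q^{-1})u .$$
The last two equations give
$$t_0^2-\beta t_0t_1+t_1^2=(2-\beta)uv,\qquad dt_0-\kappa t_1=-q^{-2}(1-q)^2(v+sq^3u).$$
Using $\tau v=(u-1-q^{-1})v$ and $\tau u=(v-s^*q(1+q))u$, we find
$$\begin{aligned}\frac U{2-\beta}&=(\varphi_2+dS)uv+q^{-2}(1-q)^2S\tau(v+sq^3u)\\ &=(\varphi_2+\kappa S)uv-q^{-3}(1-q)^2(1+q)S(v+q^5ss^*u).\end{aligned}$$
Multiply by $t_0$ and use $\kappa t_0=-\varphi_1$:
$$\frac{q^4t_0U}{(1-q)^4}=(u+v)(qu+v)(v+q^5ss^*u)+\frac{uv}{1-q}\Big(q^2\chi(q)(u+v)-\chi(q^2)(qu+v)\Big).$$
Regard the right side as a cubic form in $(u,v)$. At the four pairwise independent points $(0,1)$, $(1,0)$, $(-1,1)$, $(-1,q)$, it takes the values $1$, $q^6ss^*$, $\chi(q^2)$, $q^3\chi(q)$. So does $\prod_j(v+q^2r_ju)$, and hence the two forms are equal.

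By (11), $t_0=\chi(q)/(1-sq^2)$. In particular each $1-qr_j$ is nonzero. Using $r_1r_2r_3=ss^*$ in the last step,
$$\begin{aligned}v+q^2r_ju&=(1+q^2r_j)t_0-(1-qr_j)(1-s^*q^2)\\ &=\frac{1-qr_j}{1-sq^2}\Big((1+q^2r_j)(1-qr_l)(1-qr_m)-(1-sq^2)(1-s^*q^2)\Big)\\ &=\frac{q^2(1-qr_j)}{1-sq^2}\,F_j .\end{aligned}$$
So $U=0$ if and only if $F_1F_2F_3=0$.

**The factor $V$.** Write
$$\chi(z)=(1-sz^2)(1+s^*z)-z(\sigma_1-\sigma_2z),\tag{12}$$
where $\sigma_1=r_1+r_2+r_3+s^*$ and $\sigma_2=r_1r_2+r_2r_3+r_3r_1+s$. Put $p_j=\sigma_1-\sigma_2q^j$ and $\omega=a-2d\tau$. Then (11) becomes
$$\kappa\tau=(1-q)p_1,\qquad \omega=-q^{-1}(1-q^2)p_2 .$$
Substituting $a=\omega+2d\tau$ and $\gamma^*=(2-\beta)\tau$ in $V$ gives
$$\begin{aligned}\frac{\kappa V}{\beta-2}&=\kappa\omega^2+2e(\kappa\tau)\omega+(\beta+2)d(\kappa\tau)^2\\ &=\frac{(q-1)(1-q^2)^2}{q^3}\Big((1-sq^2)p_2^2-2(1-sq^3)p_1p_2+(1-sq^4)p_1^2\Big).\end{aligned}$$
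The last bracket equals
$$(p_1-p_2)^2-sq^2(qp_1-p_2)^2=q^2(1-q)^2(\sigma_2^2-s\sigma_1^2).$$
So $V=0$ if and only if $\sigma_2^2=s\sigma_1^2$.

- If $s\ne0$, then by (12) this says that $\chi$ has a root $z$ with $sz^2=1$. Equivalently, $r_j^2=s$ for some $j$, and such an $r_j$ is nonzero.
- If $s=0$, then $r_2=0$ and the condition is $r_1r_3=0$. This holds for the $q$-Krawtchouk type, and fails for the $q$-Hahn and affine $q$-Krawtchouk types.

This proves the six $q$-rows of Theorem A.

### 4.2. The types with $\beta=2$

For the dual Hahn and Krawtchouk types, $\gamma^*=0$. So $V=0$ and $E$ is DC.

For the other two types, scale so that
$$t_i=t_0+i(i+1+s^*),\qquad \theta_i=\theta_0+i\big(h(i+1)+s\big),\qquad \varphi_i=i\chi(i).$$
In the Racah case, $h=1$ and $\chi(z)=\prod_j(z+r_j)$. In the Hahn case, $h=0$ and $\chi(z)=s(z+r)(z+r_3)$. Put $n=t_0-t_1=-s^*-2$. Then $\gamma^*=2$, $\kappa=-s-2h$ and $d=\kappa-2h$, so
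$$U=an^2+2S(2ht_0-\kappa n),\qquad V=4(\kappa d-2ha).$$
In both cases $\chi(z)=hz^3+(s+hs^*)z^2+\cdots$, and (11) gives $\chi(1)$ and $\chi(2)$. Therefore
$$\chi(z)=\tfrac12(z-1)(a-dS)+(z-2)\kappa t_0+(z-1)(z-2)\big(h(z+1-n)+s\big).\tag{13}$$

**The factor $V$.** In the Hahn case, $V=4\kappa d\ne0$. In the Racah case, put $z=-s/2$ in (13), so that $z-1=\kappa/2$ and $z-2=d/2$. Since $S+n=2t_0$, we get $\chi(-s/2)=-\kappa V/32$. Thus $V=0$ if and only if some $2r_j-s$ vanishes.

**The factor $U$.** Put $z_0=1+2t_0/n$, so that $z_0-2=S/n$. Then (13) gives
$$n^3\chi(z_0)/t_0=n^2(a+2hS)+2S\big(h(2n+2t_0-n^2)+sn\big)=U .$$
Moreover $n(z_0+x)=2t_0-(1+x)(s^*+2)$ for every $x$.

In the Racah case, $t_0=\prod_j(1+r_j)/(s+2)$. With $r_1+r_2+r_3=s+s^*$, this gives
$$n(z_0+r_j)=\frac{1+r_j}{s+2}\,(2r_lr_m-2r_j-2-ss^*).$$
In the Hahn case, $t_0=(1+r)(1+r_3)$, so
$$n(z_0+r_3)=(1+r_3)(2r-s^*),\qquad n(z_0+r)=(1+r)(2r_3-s^*).$$
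The prefactors are nonzero because $t_0\ne0$. This proves the Racah and Hahn rows.

## 5. The Bannai/Ito type

Let $\beta=-2$ and $D\ge4$. By (10), it suffices to show that $U=0$.

By (S1), $t_j+t_{j+1}$ depends only on the parity of $j$. Put $\rho=(t_0-t_3)/\varepsilon>0$. Then
$$(t_j-t_1)/\varepsilon=\rho+1,\ \ 0,\ \ \rho,\ \ 1,\ \ \rho-1\qquad(j=0,1,2,3,4).\tag{14}$$

**Step 1: $a_1=0$.** This is a direct version of one case of Terwilliger's kite argument [7]. Suppose that $x,y,z$ form a triangle. Let $f_x=|X|E\hat x$, so that $f_x(u)=t_{\partial(x,u)}$, and let $\psi=\hat x-\hat y$.

By (S2), the vectors $f_x-f_y$ and $f_x^2-f_y^2$ have the same span as $E_1\psi$ and $E_2\psi$. Subtract from $(f_x-f_y)f_z$ its orthogonal projection on that span. The result has the form
$$F=(f_x-f_y)\big(f_z-p(f_x+f_y)-p'\big),\qquad p,p'\in\mathbb R .$$
It is orthogonal to $E_1\psi$ and $E_2\psi$ by construction, and to $E_j\psi$ for $j\ge3$ by (S2). Also $E_0\psi=0$. Hence $F$ is orthogonal to every $A_j\psi$.

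Orthogonality to $\psi$ gives $pS+p'=t_1$. Since $t_2+t_3=S$, orthogonality to $(A_0+A_1+A_2)\psi$ then gives
$$(t_2-t_3)\sum_u\big(f_z(u)-t_1\big)=0,$$
where $u$ runs over the nonempty set of vertices with $\{\partial(x,u),\partial(y,u)\}=\{2,3\}$. Each such $u$ has $\partial(z,u)\in\{2,3\}$, so each summand is positive by (14). This is a contradiction.

**Step 2: the value and sign of $a$.** By (14), $\delta<0$. So (5) gives $1+\theta_1<0$, and then $1+t_1<0$. By (3),
$$d\,b_1^*=d(t_0-1)-a=\kappa(1+t_1)<0 .$$
Thus $d<0$ and $a=da_1^*\le0$.

Since $a_1=0$, equation (6) gives $at_1=S(\theta_1t_2-\theta_2t_1)$, and (2) gives $t_0+(k-1)t_2=\theta_1t_1$. Now $t_1\neq0$ and $\theta_2=\gamma-k-2\theta_1$, so
$$\frac aS=\frac{kt_2}{t_0}-\theta_2=\frac{k\gamma^*}{t_0}-\gamma=\frac{(\theta_1+k-1)^2-1}{k-1}-\gamma .\tag{15}$$
As $a\le0$, it follows that $\gamma\ge-1$.

**Step 3: $\gamma=0$.** Apply $\Delta$ to the sequence $j\mapsto(t_j-t_-)(t_j-t_+)$ and evaluate at $j=i$. By (2),
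$$a_i(t-t_-)(t-t_+)=k(t-t_-)(t-t_+)+\kappa t(t_-+t_+)+at-e(t^2-t_0).$$
Since $a_0=a_1=0$, rule $(*)$ shows that this equals $\big(k(2-\beta)+\kappa\beta-e\big)\Pi=\gamma\Pi$. At $i=2,3$ we obtain from (14)
$$a_2(\rho-1)=-\gamma,\qquad a_3(\rho-1)(\rho-2)=-\gamma\rho .$$
Suppose $\gamma\ne0$. Then $a_2\ge1$ and $a_3(\rho-2)=a_2\rho>0$. So $\rho>2$ and $\gamma<-1$, contrary to Step 2. Hence $\gamma=0$.

**Step 4: $U=0$.** Now (15) gives $a=k\gamma^*S/t_0$. Also $dt_0-\kappa t_1=\theta_1t_1-\theta_2t_0=kS^2/t_0$. Therefore
$$U=aS^2-\gamma^*S\cdot kS^2/t_0=0 .$$
This completes the proofs of Theorems A and B. ∎
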